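\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\nx}{\mathbb N^{\times}}
\newcommand{\qx}{\mathbb Q_+^{\times}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\Gb}{\overline G}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of Exel-Larsen crossed products]{$K$-theory and classification for two families of Exel-Larsen crossed products}
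\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The power maps on a compact abelian group $\Gamma$ give, under finiteness conditions of Larsen, a crossed product $C(\Gamma)\rtimes_{\alpha,L}\nx$. We show that it is simple exactly when $\Gamma$ is nontrivial and has dense torsion subgroup, which corrects and completes a theorem of Brownlowe and Raeburn. We compute the $K$-theory of all the simple crossed products, and classify the separable ones up to isomorphism. The same method shows that the $K$-theory of a $k$-graph with one vertex does not depend on the factorisation rules, as conjectured by Barlak, Omland and Stammeier, and it identifies the simple Exel-Larsen crossed products of the cores as tensor products of Cuntz algebras.
\end{abstract}

\maketitle

\section{Introduction}

Exel's crossed product \cite{exel} is built from an endomorphism of a $C^*$-algebra and a transfer operator, and Larsen \cite{larsen} has given a version for abelian semigroups. One of her basic examples comes from the maps $\gamma\mapsto\gamma^a$ on a compact abelian group $\Gamma$, where $a$ runs through the multiplicative semigroup $\nx$ of positive integers. For $\Gamma=\T$ the crossed product $C(\Gamma)\rtimes_{\alpha,L}\nx$ is the algebra $\mathcal Q_\N$ whose $K$-theory was found by Cuntz \cite{cuntz} (see \cite[Theorem~5.2]{bahlr}). Brownlowe and Raeburn \cite{br} studied these algebras for general $\Gamma$, along with a second family coming from $2$-graphs with one vertex. Their main result for the first family asserts that the crossed product is purely infinite and simple when $\Gamma$ is connected and its torsion subgroup has empty interior.

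Since then, simplicity and pure infiniteness have been established for very general algebraic actions by Bruce and Li \cite{bl}, but much less is known about $K$-theory. Cuntz and Vershik \cite{cv} treated a single endomorphism. With many commuting endomorphisms one has only a spectral sequence, whose differentials and extension problems are hard to control. For submonoids of $\nx$ acting on $\T$, Barlak, Omland and Stammeier reduced the problem to one about certain $k$-graphs with one vertex, and Bruce, Kubota and Takeishi \cite{bkt} later solved it for those graphs. Barlak, Omland and Stammeier also conjectured that the $K$-theory of any $k$-graph with one vertex is independent of its factorisation rules \cite[Conjecture~5.11]{bos}. For $k=2$ this follows from work of Evans \cite{evans}, and Fletcher, Gillaspy and Sims \cite{fgs} reduced the general case to a connectedness question for solutions of an equation of Yang-Baxter type.

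Here we decide which algebras in the two families are simple, and then which of these are isomorphic. The crossed product $C(\Gamma)\rtimes_{\alpha,L}\nx$ is simple if and only if $\Gamma$ is nontrivial and its torsion subgroup is dense (Theorem~\ref{simple}). Thus the theorem in \cite{br} needs a correction: it fails for the dual of $\Q$. Our main result, Theorem~\ref{main}, computes the $K$-theory and the class of the identity for every connected metrisable $\Gamma$, of finite or infinite dimension, and for every $\Gamma$ which gives a simple algebra. Suppose that $\Gamma$ has $p^{d_p}$ elements of order dividing the prime $p$. If $d_p=k$ for all $p$, then both $K$-groups are infinite direct sums of copies of $\ext^k\widehat\Gamma$. Otherwise they are torsion groups which we read off from the numbers $d_p$. This classifies the separable simple crossed products (Corollary~\ref{class}). For example, all tori give $\mathcal Q_\N$, whereas the $p$-adic solenoids give pairwise nonisomorphic algebras. For the second family, we prove the conjecture of Barlak, Omland and Stammeier for all $k$ (Theorem~\ref{kgraph}). We do not compute $K$-theory for disconnected $\Gamma$, where the crossed product is never simple, or for graphs with several vertices.

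Our main tool is that an invariant trace can force the spectral sequence of a $\Z^n$-action to degenerate. To obtain such a trace we tensor with an action on a stable UHF algebra, and for the first family we also deform the system. Several ingredients come from earlier work. Comparing mapping tori by means of a global section is the strategy of \cite{bkt}, where degeneration in torsion-free situations is obtained from a Chern character. Our calculation for the core follows \cite{cv}, the use of a real vector space and a homotopy goes back to Cuntz and Li \cite{cl}, and the deformation argument is Elliott's \cite{elliott}.

In \S\ref{sec:tori} we prove the general results on $\Z^n$-actions. We settle simplicity in \S\ref{sec:simple}, prove the main theorem in \S\ref{sec:K}, and apply it to tori and solenoids in \S\ref{sec:ex}. Higher-rank graphs are treated in \S\ref{sec:graphs}.

\section{Mapping tori and traces}\label{sec:tori}

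All our $C^*$-algebras are nuclear, and traces are densely defined and lower semicontinuous. A trace $\tau$ on $C$ induces $\tau_*:K_0(C)\to\R$, which we extend by zero on $K_1(C)$. For a subring $R$ of $\Q$ we write $K_*(C;R):=K_*(C)\otimes R$.

Let $J$ be a finite set, and let $\beta$ be an action of $H=\Z^J$ on $C$. For $I\subset J$, the mapping torus
\[
\MM_I(C):=\{f\in C(\R^I,C):f(t+h)=\beta_h(f(t))\text{ for }h\in\Z^I\}
\]
is the algebra of sections of a bundle over $\T^I$. We write $\MM(C):=\MM_J(C)$. We use two standard facts, which come from Connes' Thom isomorphism \cite{connes} and from filtering $\T^J$ by its skeleta (see \cite[\S6.10]{kasparov} and \cite{bkt}).
\begin{itemize}
\item[(M1)] There are natural isomorphisms $K_i(\MM_I(C))\cong K_{i+|I|}(C\rtimes\Z^I)$. For $I\subset I'$, the inclusion of $C\rtimes\Z^I$ in $C\rtimes\Z^{I'}$ corresponds, up to sign, to the inclusion of the ideal $C_0((0,1)^{I'\setminus I},\MM_I(C))$ in $\MM_{I'}(C)$.
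\item[(M2)] There is a spectral sequence with $E_2^s=H^s(H,K_*(C;R))$ which converges to $K_*(\MM(C);R)$. It is natural for equivariant homomorphisms and for restriction to the subtori $\T^I$. The term $E^0_\infty$ is the range of the map induced by the evaluation $\ev_0:\MM(C)\to C$. The term $E_2^{|J|}$ is the group of coinvariants, and its edge map is induced by $C_0((0,1)^J,C)\subset\MM(C)$.
\end{itemize}
An $H$-module is \emph{acyclic} if all its cohomology vanishes. Since $H$ acts trivially on cohomology, a rational vector space on which $H$ acts through a nontrivial character $H\to\qx$ is acyclic. Direct sums of acyclic modules are acyclic.

An invariant trace $\tau$ on $C$ extends to each $C\rtimes\Z^I$ by composing with the canonical expectation. Restricting to $\T^I$, applying (M1) and then applying this trace gives a homomorphism
\[
\rho_I:K_*(\MM(C);R)\to\R.
\]
We write $\rho=(\rho_I)_{I\subset J}$.

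\begin{lemma}\label{lift}
Suppose that $\tau$ is an invariant trace on $C$, and that $K_*(C;R)=P\oplus P'$ as graded $R[H]$-modules, where $P\subset K_0(C;R)$, $\tau_*$ is injective on $P$, and $P'$ is acyclic.
\begin{enumerate}
\item[(a)] The spectral sequence degenerates at $E_2$. In particular, each element of $P$ has the form $\ev_{0*}(w)$ with $w\in K_0(\MM(C);R)$.
\item[(b)] The map $\rho$ is injective. If its range is contained in $\bigoplus_{I\subset J}\tau_*(P)$, then its range is all of this group.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\tau_*$ is invariant and injective on $P$, the action on $P$ is trivial. Hence $E_2^s=\bigoplus_{|I|=s}P$, with one summand for each $s$-cell. Let $z=(z_I)\in E_2^s$. The restriction of $z$ to $\T^I$ is the class of $z_I$ in the top term of the spectral sequence for $\MM_I(C)$. By (M1), the image of this class in $K_*(\MM_I(C);R)$ has trace $\pm\tau_*(z_I)$.

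Suppose that $E_r=E_2$ and that $z$ is in the range of the $r$th differential. By naturality its restriction to $\T^I$ is also a boundary, and so has image $0$ in $K_*(\MM_I(C);R)$. Thus $\tau_*(z_I)=0$ for every $I$, and $z=0$. Induction on $r$ gives (a).

If $y\in K_*(\MM(C);R)$ vanishes on the $(s-1)$-skeleton and has leading term $z\in E^s_\infty=E_2^s$, then $\rho_I(y)=0$ for $|I|<s$ and $\rho_I(y)=\pm\tau_*(z_I)$ for $|I|=s$. So $\rho$ is injective. Since every $z$ is a leading term, the last assertion follows by downward induction on $s$.
\end{proof}

When the trace is scaled rather than preserved, we can still apply the lemma after untwisting.

\begin{prop}\label{scale}
Let $H=\Z^n$ with $n\geq2$, and let $\chi:H\to\qx$ be a nontrivial character whose values are units in $R$. Write the values of $\chi$ on the standard generators as $a_j/b_j$ in lowest terms, and let $m=\gcd_j(a_j-b_j)$. Suppose that $\beta$ is an action of $H$ on $B$, that $\tau$ is a trace with $\tau\circ\beta_h=\chi(h)\tau$, and that $K_*(B;R)=P\oplus P'$ as graded $R[H]$-modules, where
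\begin{enumerate}
\item[(i)] $P\subset K_0(B;R)$ and $\tau_*$ is injective on $P$;
\item[(ii)] the twisted module $P'\otimes\chi^{-1}$ is acyclic; and
\item[(iii)] there is a nonzero $x\in P$ such that $K_*(B;R)/Rx$ is acyclic.
\end{enumerate}
Then $K_i(B\rtimes H;R)\cong(R/mR)^{2^{n-2}}$ for $i=0,1$, and the image of $x$ has order $|R/mR|$.
\end{prop}

Notice that (i) forces $H$ to act on $P$ by $\chi$, so $Rx$ is a submodule.

\begin{proof}
Let $D_j=M_{(a_jb_j)^\infty}\otimes\KK$, and choose an automorphism of $D_j$ which scales the trace by $a_j/b_j$; if $a_j=b_j=1$, take the identity on $\KK$. Give $D=\bigotimes_jD_j$ the product action of $H$, and let $D'$ be the same algebra with the inverse action. Each $a_jb_j$ is a unit in $R$. So $K_*(D;R)$ and $K_*(D';R)$ are copies of $R$ in degree $0$, on which $H$ acts by $\chi$ and $\chi^{-1}$.

The product traces on $B\otimes D'$ and $D'\otimes D$ are invariant. By (i), (ii) and Lemma~\ref{lift}, there are classes
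\[
w\in K_0(\MM(B\otimes D');R)\quad\text{and}\quad w'\in K_0(\MM(D'\otimes D);R)
\]
whose values at $0$ are $x\otimes1$ and $1\otimes1$. For any $H$-algebras $C_1$ and $C_2$, the pointwise tensor product is a homomorphism $\MM(C_1)\otimes\MM(C_2)\to\MM(C_1\otimes C_2)$. Thus the external products with $w$ and $w'$ give maps
\[
K_*(\MM(D);R)\xrightarrow{\ w\ }K_*(\MM(B\otimes D'\otimes D);R)\xleftarrow{\ w'\ }K_*(\MM(B);R).
\]
The same products are defined over every locally closed subset of $\T^n$, and they commute with the associated exact sequences. So they give morphisms of spectral sequences. Over a single cell, homotopy invariance shows that they are the products with the values of $w$ and $w'$ at $0$. Hence, when we identify $K_*(B\otimes D'\otimes D;R)$ with $K_*(B;R)$, the maps on $E_2$ are induced by $r\mapsto rx$ and by the identity. The first is an isomorphism on cohomology by (iii). Therefore $K_*(B\rtimes H;R)\cong K_*(D\rtimes H;R)$, and the edge maps show that the image of $x$ corresponds to the image of $\pm1$.

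It remains to compute for $D\rtimes H=\bigotimes_j(D_j\rtimes\Z)$. Put $m_j=|a_j-b_j|$. The Pimsner-Voiculescu sequence shows that $K_0(D_j\rtimes\Z)=\Z/m_j$, generated by the image of $1$, and that $K_1(D_j\rtimes\Z)$ is $0$ if $m_j\neq0$ and $\Z$ if $m_j=0$. We may suppose that $m_1\neq0$. For $l\geq1$, the K\"unneth theorem shows that both $K$-groups of $\OO_{l+1}\otimes(D_j\rtimes\Z)$ are $\Z/\gcd(l,m_j)$, with $K_0$ generated by the product of the generators. By the universal coefficient theorem \cite{rs}, an algebra in the bootstrap class whose $K$-groups are finite sums of copies of $\Z/l$ is $KK$-equivalent to a sum of copies of $\OO_{l+1}$ and its suspension. Adding one tensor factor at a time, we find that $K_i(D\rtimes H)\cong(\Z/m)^{2^{n-2}}$ and that the image of $1$ generates a summand $\Z/m$. Now tensor with $R$.
\end{proof}

\section{Exel-Larsen systems from compact abelian groups}\label{sec:simple}

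Let $\Gamma$ be a compact abelian group, and for $a\in\nx$ put $\omega_a(\gamma)=\gamma^a$. Larsen's conditions are that, for all $a,b\in\nx$,
\begin{itemize}
\item[(G1)] $\Gamma/\omega_a(\Gamma)$ is finite;
\item[(G2)] $N(a):=|\ker\omega_a|$ is finite; and
\item[(G3)] $N(ab)=N(a)N(b)$.
\end{itemize}
For $f\in C(\Gamma)$ we set
\[
\alpha_a(f)=f\circ\omega_a\quad\text{and}\quad L_a(f)(\gamma)=N(a)^{-1}\sum_{h^a=\gamma}f(h).
\]
Let $M_a$ be the Hilbert bimodule $C(\Gamma)$ with $f\cdot x\cdot f'=fx\alpha_a(f')$ and $\langle x,y\rangle=L_a(\bar xy)$. These bimodules form a product system in which the product of $x\in M_a$ and $y\in M_b$ is $x\alpha_a(y)\in M_{ab}$. Since $\omega_a$ is a local homeomorphism \cite[Lemma~3.3]{br}, a partition of unity shows that each $f$ acts on the left of $M_a$ as a finite sum $\sum_i\Theta_{x_i,y_i}$ of rank-one operators. A representation $\psi$ of the product system is Cuntz-Pimsner covariant if then $\psi_1(f)=\sum_i\psi_a(x_i)\psi_a(y_i)^*$. The crossed product
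\[
A_\Gamma:=C(\Gamma)\rtimes_{\alpha,L}\nx
\]
is universal for such representations.

\begin{thm}\label{simple}
Suppose that $\Gamma$ satisfies \textup{(G1--3)}. The following are equivalent:
\begin{enumerate}
\item[(a)] $A_\Gamma$ is simple;
\item[(b)] $A_\Gamma$ is purely infinite and simple;
\item[(c)] $\Gamma$ is nontrivial and its torsion subgroup $\Tor\Gamma$ is dense.
\end{enumerate}
These conditions imply that $\Gamma$ is connected.
\end{thm}

The implication (c)$\Rightarrow$(b) is of a familiar kind (compare \cite{cv,bl}), and we include a proof because we need the model that it uses. We start with a consequence of (G3).

\begin{lemma}\label{torsion}
If $\Gamma$ satisfies \textup{(G1--3)}, then the closure of $\Tor\Gamma$ is connected. If $\Gamma$ is also nontrivial, then $\Tor\Gamma$ has empty interior.
\end{lemma}

\begin{proof}
The map $\omega_a:\ker\omega_{ab}\to\ker\omega_b$ has kernel $\ker\omega_a$, so it is surjective by (G3). Thus $\Tor\Gamma$ is divisible. Its closure is a divisible compact group, and hence is connected. If $\Tor\Gamma$ has an interior point, then it is an open subgroup, and so is compact. It is countable by (G2), hence finite, hence trivial because it is divisible. Then $\Gamma$ is discrete, so $\Gamma$ is finite and equals $\Tor\Gamma$.
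\end{proof}

So the hypothesis on $\Tor\Gamma$ in the uniqueness theorem \cite[Theorem~3.5]{br} holds for every nontrivial $\Gamma$.

Suppose now that $\Gamma$ is connected and satisfies (G2). Then each $\omega_a$ is surjective, and (G1) and (G3) hold. The dual group $G=\widehat\Gamma$, which we write additively, is torsion-free, and $|G/aG|=N(a)$. For a prime $p$ we define $d_p$ by $N(p)=p^{d_p}$. We put
\[
V=G\otimes\Q,\qquad\Gb=\varprojlim G/aG\cong\prod_p\Z_p^{d_p},\qquad X=\Gb\otimes\Q,
\]
and topologise $X$ so that $\Gb$ is a compact open subgroup. The natural map $V\to X$ has dense range, and the inverse image of $\Gb$ is $G$. The group $V\rtimes\qx$ acts on $X$ by affine maps, and so we have an action $\beta$ of $\qx$ on
\[
B:=C_0(X)\rtimes V.
\]

\begin{prop}\label{model}
If $\Gamma$ is connected and satisfies \textup{(G2)}, then $A_\Gamma$ is isomorphic to the full corner of $B\rtimes\qx$ cut down by $1_{\Gb}$.
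\end{prop}

\begin{proof}
The operator $L_a$ sends the character $ag$ to $g$, and annihilates the characters outside $aG$. So coset representatives for $G/aG$ form an orthonormal basis for $M_a$. Writing $u_g=\psi_1(g)$ and $s_a=\psi_a(1)$, we see that unital Cuntz-Pimsner covariant representations $\psi$ correspond to pairs consisting of a unitary representation $u$ of $G$ and an isometric representation $s$ of $\nx$ such that
\[
s_au_g=u_{ag}s_a\quad\text{and}\quad\sum_{g\in G/aG}u_gs_as_a^*u_g^*=1.
\]
Conjugating the second relation for $b$ by $u_gs_a$ shows that $1_{g+a\Gb}\mapsto u_gs_as_a^*u_g^*$ defines a representation of $C(\Gb)$. Together with $(g,a)\mapsto u_gs_a$, it is covariant for the affine action of the Ore semigroup $G\rtimes\nx$. Conversely, each covariant pair satisfies the two relations. Thus $A_\Gamma$ is the semigroup crossed product $C(\Gb)\rtimes(G\rtimes\nx)$. The action of $V\rtimes\qx$ on $C_0(X)$ is the minimal automorphic dilation of this system, so the result follows from Laca's theorem \cite[Theorem~2.4]{laca}.
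\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
We first prove (a)$\Rightarrow$(c). If $\Gamma$ is trivial, then $A_\Gamma=C^*(\qx)$ is not simple. In general, let $\pi$ be the representation of $C(\Gamma)$ by multiplication operators on $\ell^2(\Gamma)$, and put
\[
S_a\delta_\gamma=N(a)^{-1/2}\sum_{h^a=\gamma}\delta_h.
\]
Then $S_a\pi(f)=\pi(\alpha_a(f))S_a$ and $S_a^*\pi(f)S_a=\pi(L_a(f))$, and (G3) gives $S_aS_b=S_{ab}$. So $\psi_a(x)=\pi(x)S_a$ defines a representation of the product system. The operators $\Theta_{x,y}$ and $\psi_a(x)\psi_a(y)^*$ are both given by the kernel $N(a)^{-1}x(h)\overline{y(h')}$ on the pairs with $h^a=h'^a$. Continuous functions take arbitrary values on the finite fibres of $\omega_a$, so $\Theta$-sums which act as multiplication by $f$ have kernel $f(h)\delta_{h,h'}$. Thus $\psi$ is Cuntz-Pimsner covariant, and $C(\Gamma)$ embeds in $A_\Gamma$. The subspace $\ell^2(\Tor\Gamma)$ reduces $\psi$, and the subrepresentation annihilates every $f$ which vanishes on $\Tor\Gamma$. If $A_\Gamma$ is simple, then $\Tor\Gamma$ must be dense.

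Now suppose that (c) holds. Lemma~\ref{torsion} shows that $\Gamma$ is connected. The annihilator of $\Tor\Gamma$ is $\bigcap_aaG$, so this subgroup is $0$, and $V$ embeds in $X$. Since $G\neq0$, the space $X$ has no isolated points, and there exists $b$ with $b\Gb\neq\Gb$. The action of $V\rtimes\qx$ on $X$ is minimal because $V$ is dense. It is topologically free because a nontrivial element has at most one fixed point. Every nonempty open set contains a compact open set $v+a\Gb$ with $v\in V$, and the map $x\mapsto v+b(x-v)$ carries this set onto a proper subset of itself. Since $V\rtimes\qx$ is amenable, $B\rtimes\qx$ is simple by \cite{as} and purely infinite by \cite[Theorem~9]{ls}. So is the corner $A_\Gamma$. This gives (b), and (b) trivially implies (a).
\end{proof}

\begin{remark}\label{counter}
The dual $\Gamma$ of $\Q$ is connected and torsion-free, so it satisfies the hypotheses of \cite[Theorem~3.8]{br}. But $A_\Gamma=C^*(\Q\rtimes\qx)$ has one-dimensional representations. This group is a solenoid, so it is also an exception to \cite[Proposition~4.3]{br}. The proof there passes from $\Gamma=U^a$, where $U^a$ is the set of products of $a$ elements of a neighbourhood $U$, to the existence of $a$th roots in $U$, and this step is not valid.
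\end{remark}

\section{$K$-theory and classification}\label{sec:K}

In this section $\Gamma$ is connected and satisfies (G2). We write $P^{(\infty)}$ for the direct sum of countably infinitely many copies of a group $P$.

\begin{thm}\label{main}
Suppose that $\Gamma$ is a connected compact abelian group satisfying \textup{(G2)}, and that $\Gamma$ is metrisable or has dense torsion subgroup. Let $G=\widehat\Gamma$ and $|\ker\omega_p|=p^{d_p}$.
\begin{enumerate}
\item[(a)] If $d_p=k$ for every prime $p$, then
\[
K_0(A_\Gamma)\cong K_1(A_\Gamma)\cong\big(\ext^kG\big)^{(\infty)},
\]
and $[1]=0$ if $k\geq1$.
\item[(b)] Suppose that $p\mapsto d_p$ is not constant. For each prime $q$, let $v_q$ be the largest integer $v$ such that $q^v$ divides $p^{|d_p-d_q|}-1$ for every prime $p$. Then
\[
K_0(A_\Gamma)\cong K_1(A_\Gamma)\cong\bigoplus_q(\Z/q^{v_q})^{(\infty)},
\]
and the order of $[1]$ is $o(\Gamma):=\gcd\{p^{d_p}-1:p\text{ prime}\}$.
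\end{enumerate}
\end{thm}

We use the assumption of metrisability or dense torsion only to know that $|G|\leq2^{\aleph_0}$. In the first case $G$ is countable, and in the second it embeds in $\Gb$.

By Proposition~\ref{model}, we have to compute $K_*(B\rtimes\qx)$, and we begin with $K_*(B)$. For $j\geq0$, let $\chi_j$ be the character of $\qx$ with $\chi_j(p)=p^{j-d_p}$, so that $\chi_j(a)=a^j/N(a)$ for $a\in\nx$. Put
\[
P_j:=\ext^jG\otimes\Z[1/p:d_p\neq j]\subset\ext^jV.
\]
Recall that $K_*(C^*(F))\cong\ext^*F$, naturally in the torsion-free abelian group $F$.

\begin{lemma}\label{core}
We have $K_*(B)\cong\bigoplus_{j\geq0}P_j$, where $P_j$ has degree $j$ modulo $2$ and $\qx$ acts on $P_j$ by $\chi_j$. The homomorphism $u_g\mapsto1_{\Gb}u_g$ from $C^*(G)$ to $B$ induces the inclusion of $\ext^*G$.
\end{lemma}

\begin{proof}
The projection $1_{\Gb}$ is full in $B$, and its corner is
\[
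C(\Gb)\rtimes G=\varinjlim C(G/aG)\rtimes G.
\]
The $a$th algebra has full corner $1_{a\Gb}C^*(aG)$, so its $K$-theory is $\ext^*(aG)$. If $a$ divides $b$, then $1_{a\Gb}$ is the sum of $N(b)/N(a)$ conjugates of $1_{b\Gb}$ by unitaries which commute with $C^*(bG)$. So the connecting map $\ext^*(aG)\to\ext^*(bG)$ is multiplication by $N(b)/N(a)$ on the subgroup $\ext^*(bG)$. This subgroup spans $\ext^*V$ over $\Q$ and the groups are torsion-free, so the same formula holds on all of $\ext^*(aG)$.

Dividing by $N(a)$ at stage $a$ now identifies the limit with the sum over $j$ of
\[
\bigcup_aN(a)^{-1}\ext^j(aG)=\bigcup_a\chi_j(a)\ext^jG.
\]
If $d_p<j$, then $\ext^j(G/pG)=0$, so $\ext^jG$ is already $p$-divisible. Hence this union is $P_j$. Finally, $\beta_a(1_{\Gb}u_g)=1_{a\Gb}u_{ag}$, so $\beta_a$ multiplies $\ext^jG$ by $a^j/N(a)$.
\end{proof}

A trace on $B$ can only see $P_0$. To detect $P_k$ we add $k$ real directions. Since $\dim V\leq2^{\aleph_0}$, there is a $\Q$-linear map $\lambda:V\to\R^k$ for which the coordinates of the images of a basis are algebraically independent. The $k\times k$ minors formed from these coordinates are linearly independent over $\Q$. So the map
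\[
\Delta:\ext^kV\to\R,\qquad\Delta(g_1\wedge\dots\wedge g_k)=\det(\lambda(g_1),\dots,\lambda(g_k)),
\]
is injective. Let $(v,a)\in V\rtimes\qx$ act on $\R^k$ by $y\mapsto ay+\lambda(v)$, and put
\[
B_k:=C_0(X\times\R^k)\rtimes V.
\]
We again write $\beta$ for the action of $\qx$, and note that $B_0=B$. Haar measure on $X$, normalised so that $\Gb$ has measure $1$, and Lebesgue measure on $\R^k$ together give a trace $\tau$ on $B_k$. It satisfies $\tau\circ\beta_a=\chi_k(a)\tau$.

\begin{lemma}\label{real}
There are isomorphisms $K_*(B_k\rtimes H)\cong K_{*+k}(B\rtimes H)$ for all subgroups $H$ of $\qx$, which are compatible with inclusions of subgroups. For trivial $H$ the isomorphism is $\qx$-equivariant, and on $P_k\subset K_0(B_k)$ we have $\tau_*=\pm\Delta$. In particular, $\tau_*$ is injective on $P_k$.
\end{lemma}

\begin{proof}
Let $V\rtimes\qx$ act on $\R^k\times[0,2]$ by
\[
(v,a)\cdot(y,t)=\begin{cases}(a^ty,t)&\text{if }t\leq1,\\(ay+(t-1)\lambda(v),t)&\text{if }t\geq1.\end{cases}
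\]
Evaluation at $0$ and at $2$ gives equivariant homomorphisms of $C_0(X\times\R^k\times[0,2])\rtimes V$ onto $B\otimes C_0(\R^k)$ and $B_k$, where the action on $C_0(\R^k)$ is trivial. On the coefficient algebras the evaluations induce isomorphisms in $K$-theory. Both $V$ and $H$ are directed unions of finitely generated free abelian groups. So the Pimsner-Voiculescu sequence, the five lemma and continuity show that we still have isomorphisms after crossing by $V$, and then by $H$. With Bott periodicity, this gives the required isomorphisms.

For $j\neq k$ we have $\chi_j(2)\neq\chi_k(2)$, so $\tau_*$ vanishes on $P_j$. Suppose that $g_i\in G$ and $x=g_1\wedge\dots\wedge g_k\neq0$, and let $F$ be the group generated by the $g_i$. Then $\lambda(F)$ is a lattice in $\R^k$ with covolume $|\Delta(x)|$. The map $f\mapsto1_{\Gb}\otimes f$ gives a trace-preserving homomorphism $C_0(\R^k)\rtimes F\to B_k$. The deformation above restricts to $F$, so the image of $K_*(C_0(\R^k)\rtimes F)$ is $\ext^*F$. Hence the range of the trace on $K_0(C_0(\R^k)\rtimes F)$ is $\Z\tau_*(x)$. On the other hand, Green's Morita equivalence \cite{green} with $C(\R^k/\lambda(F))$ carries the trace to the quotient measure, so this range is $\Z\Delta(x)$.

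Thus $\tau_*(g_1\wedge\dots\wedge g_k)$ and $\Delta(g_1\wedge\dots\wedge g_k)$ extend to multilinear functions on $V^k$ with the same square. On finite-dimensional subspaces they are polynomials, so either their sum or their difference vanishes identically.
\end{proof}

For a finite set $S$ of primes, let $H_S\cong\Z^S$ be the subgroup of $\qx$ generated by $S$. Then $K_*(A_\Gamma)=\varinjlim_SK_*(B\rtimes H_S)$.

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(b)}]
We consider only sets $S$ on which $p\mapsto d_p$ is not constant, so that every $\chi_j$ is nontrivial on $H_S$. Fix a prime $q$, and let $k=d_q$ and $R=\Z_{(q)}$. We shall apply Proposition~\ref{scale} to $B_k$, with $\chi=\chi_k$ and
\[
P=P_k\otimes R,\qquad P'=\bigoplus_{j\neq k}P_j\otimes R.
\]
Since $\chi_k(q)=1$, the values of $\chi$ are units in $R$. Condition (i) is Lemma~\ref{real}. For $j\neq k$ the prime $q$ is inverted in $P_j$, so $P_j\otimes R$ is a rational vector space. The characters $\chi_j$ and $\chi_j\chi_k^{-1}:a\mapsto a^{j-k}$ are nontrivial, so $P'$ and $P'\otimes\chi^{-1}$ are both acyclic. In particular we have (ii).

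Choose $g_1,\dots,g_k\in G$ which map to a basis for $G/qG$, and let $x=g_1\wedge\dots\wedge g_k$. Then $x$ generates $P/qP\cong\Z/q$. As $P$ is torsion-free, it follows that $P/Rx$ is torsion-free and $q$-divisible. So $P/Rx$ is a rational vector space on which $H_S$ acts by $\chi_k$, and we have (iii).

Proposition~\ref{scale} and Lemma~\ref{real} now give
\begin{equation}\label{qlocal}
K_i(B\rtimes H_S;\Z_{(q)})\cong(\Z/q^{v})^{2^{|S|-2}}\qquad(i=0,1),
\end{equation}
where $q^v$ is the largest power of $q$ which divides $p^{|d_p-d_q|}-1$ for every $p\in S$. For all large $S$ we have $v=v_q$. For such $S$, adjoining a prime $p$ squares the order of each group in \eqref{qlocal}. In the Pimsner-Voiculescu sequence for $\beta_p$, this is only possible if $1-\beta_{p*}=0$. So the connecting maps in the direct system are injective. An injection between finitely generated free $\Z/q^{v}$-modules splits and has free cokernel, and hence $K_i(A_\Gamma;\Z_{(q)})\cong(\Z/q^{v_q})^{(\infty)}$. In particular $K_i(A_\Gamma)$ is a torsion group, so it is the direct sum of these localisations.

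The class $[1]$ is the image of $1\in P_0$. If $d_q=0$, then this element is $x$, and the $q$-component of $[1]$ has order $q^{v_q}$. If $d_q\neq0$, then $P_0\otimes R$ is acyclic and has no coinvariants, so the $q$-component is $0$. A prime $q$ with $d_q\neq0$ does not divide $q^{d_q}-1$, so the order of $[1]$ is $\prod_{d_q=0}q^{v_q}=o(\Gamma)$.
\end{proof}

In case (a) the trace is invariant, and Lemma~\ref{lift} exhibits the $K$-groups as iterated extensions of copies of $\ext^kG$. This group need not be free, so we have to prove that the extensions split. We do so by computing the range of $\rho$.

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(a)}]
Here $P:=P_k=\ext^kG$ and $\chi_k=1$, and for $j\neq k$ we have $P_j=\ext^jV$ and $\chi_j(a)=a^{j-k}$. So for every nonempty $S$, Lemma~\ref{lift} applies to the action of $H_S$ on $B_k$, with $R=\Z$. We claim that
\begin{equation}\label{range}
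\rho:K_*(\MM_S(B_k))\to\bigoplus_{I\subset S}\Delta(P)\quad\text{is an isomorphism.}
\end{equation}
By Lemmas~\ref{lift} and~\ref{real}, it suffices to show that each $\rho_I$ takes values in $\Delta(P)$.

Say that $(b_1,\dots,b_k)\in G^k$ is an \emph{$S$-basis} if it maps to a basis for $G/pG$ for every $p\in S$. With $s=\prod_{p\in S}p$ we have $G/sG\cong(\Z/s)^k$, so $S$-bases exist, and for each of them $b_1\wedge\dots\wedge b_k$ generates $P/sP$, hence also $P/s^kP$. For any $g_i\in G$ we have
\[
s^kg_1\wedge\dots\wedge g_k=\sum_{\eta\in\{0,1\}^k}(-1)^{k-|\eta|}(b_1+\eta_1sg_1)\wedge\dots\wedge(b_k+\eta_ksg_k),
\]
and every term on the right comes from an $S$-basis. So the wedge products of $S$-bases generate $P$.

Fix an $S$-basis, let $x$ be its wedge product, and let $W\subset V$ be the $\Z[1/s]$-module which it spans. Write $X=X_S\times X^S$ and $\Gb=\Gb_S\times\Gb^S$, where the first factors involve the primes in $S$ and the second involve the rest. The $b_i$ identify $\Gb_S$ with $\prod_{p\in S}\Z_p^k$, and they identify $W\to X_S\times\R^k$ with the diagonal embedding of $\Z[1/s]^k$. Thus $W$ is a lattice in $X_S\times\R^k$, and the compact quotient $Y$ has volume $|\Delta(x)|$. Both $W$ and $H_S$ preserve $\Gb^S$, so $f\mapsto f\otimes1_{\Gb^S}$ gives an $H_S$-equivariant, trace-preserving homomorphism
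\[
C_x:=C_0(X_S\times\R^k)\rtimes W\to B_k.
\]
Green's bimodule, a completion of $C_c(X_S\times\R^k)$, is an $H_S$-equivariant Morita equivalence between $C_x$ and $C(Y)$. Its linking algebra $\LL$ carries an invariant trace which restricts to $\tau$ on $C_x$ and to the quotient measure on $C(Y)$. So we have equivariant homomorphisms
\[
\C\to C(Y)\to\LL\leftarrow C_x\to B_k,
\]
in which the backward arrow induces an isomorphism in $K$-theory. They give a map $\iota_x:K_*(\MM_S(\C))\to K_*(\MM_S(B_k))$ and a compatible morphism of spectral sequences.

On coefficients, $1\in K_0(\C)$ goes to an invariant class with trace $|\Delta(x)|$. Invariant classes lie in $P$, where $\tau_*=\pm\Delta$ is injective, so this class is $\pm x$. As the elements $x$ generate $P$, the images of these morphisms generate $E_2$. All the spectral sequences degenerate, so the ranges of the $\iota_x$ generate $K_*(\MM_S(B_k))$. By naturality, $\rho_I\circ\iota_x$ is $|\Delta(x)|$ times the map $\rho_I$ for the algebra $\C$. The latter is integer-valued, because the canonical trace on $K_0(C^*(\Z^I))=K^0(\T^I)$ is the rank. So $\rho_I$ takes values in $\Delta(P)$, and we have proved \eqref{range}.

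The summand indexed by $I$ in \eqref{range} has degree $|I|$ modulo $2$, so each $K_i(\MM_S(B_k))$ is isomorphic to $P^{2^{|S|-1}}$. For $p\notin S$, the restriction map from $K_*(\MM_{S\cup\{p\}}(B_k))$ to $K_*(\MM_S(B_k))$ corresponds under $\rho$ to a coordinate projection, and hence is a split surjection. The six-term sequence, (M1) and Lemma~\ref{real} therefore show that
\[
K_i(B\rtimes H_S)\to K_i(B\rtimes H_{S\cup\{p\}})
\]
is a split injection with cokernel $P^{2^{|S|-1}}$. Passing to the limit gives $K_i(A_\Gamma)\cong P^{(\infty)}$. If $k\geq1$, then $P_0$ has no coinvariants, and so $[1]=0$.
\end{proof}

\begin{cor}\label{class}
Let $\Gamma$ and $\Gamma'$ be nontrivial metrisable compact abelian groups which satisfy \textup{(G1--3)} and have dense torsion subgroups. Then $A_\Gamma\cong A_{\Gamma'}$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $d_p$ and $d'_p$ have constant values $k$ and $k'$, and $(\ext^kG)^{(\infty)}\cong(\ext^{k'}G')^{(\infty)}$;
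\item[(b)] neither $d_p$ nor $d_p'$ is constant, $v_q=v_q'$ for every prime $q$, and $o(\Gamma)=o(\Gamma')$.
\end{enumerate}
\end{cor}

\begin{proof}
The algebras are separable, and they are purely infinite and simple by Theorem~\ref{simple}. By Proposition~\ref{model}, they are Morita equivalent to algebras built from commutative ones using crossed products by $\Z$ and countable direct limits. So they are nuclear and satisfy the universal coefficient theorem, and the Kirchberg-Phillips theorem \cite[Theorem~8.4.1]{rordam} says that $(K_0,[1],K_1)$ is a complete invariant.

If $d_p$ has constant value $k$, then $k\geq1$ because $\Gamma$ has torsion. The $K$-groups are then nonzero and torsion-free, and $[1]=0$. Otherwise they are torsion groups, and each $q$-component of $[1]$ is either $0$ or of maximal order $q^{v_q}$. The automorphisms of $(\Z/q^{v_q})^{(\infty)}$ are transitive on elements of maximal order, so $[1]$ is determined up to automorphism by $o(\Gamma)$.
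\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Tori} For $\Gamma=\T^l$ we have $d_p=l$ and $\ext^lG\cong\Z$, so the dimension disappears from the invariant.

\begin{prop}
For every $l\geq1$, the algebra $C(\T^l)\rtimes_{\alpha,L}\nx$ is isomorphic to $\mathcal Q_\N$.
\end{prop}

\subsection{Solenoids} Let $(p_1,p_2,\dots)$ be a sequence of primes, let $\Sigma=\varprojlim(\T,z\mapsto z^{p_i})$, and let $\Pi$ be the set of primes which occur infinitely often. The dual $G$ is the subgroup of $\Q$ generated by the numbers $(p_1\cdots p_n)^{-1}$. We have $d_p=0$ for $p\in\Pi$, and $d_p=1$ otherwise. If $\Pi$ contains every prime, we are in the situation of Remark~\ref{counter}. In all other cases $\bigcap_aaG=0$, and $A_\Sigma$ is purely infinite and simple.

\begin{prop}
\begin{enumerate}
\item[(a)] If $\Pi$ is empty, then $K_i(A_\Sigma)\cong G^{(\infty)}$, and $A_\Sigma$ determines $\Sigma$ among all solenoids.
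\item[(b)] Suppose that $\Pi$ and its complement are both nonempty. Let $\Pi'$ be whichever of them does not contain $2$, and put $m=\gcd\{p-1:p\in\Pi'\}$. Then $K_i(A_\Sigma)\cong(\Z/m)^{(\infty)}$. The class $[1]$ has order $m$ if $2\in\Pi$, and is $0$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), observe that every pure rank-one subgroup of $G^{(\infty)}$ is isomorphic to $G$. The only other simple algebras with torsion-free $K$-theory that arise from solenoids also have $\Pi$ empty. For (b), if $q\in\Pi'$, then taking $p=2$ shows that $v_q=0$, and $q$ does not divide $m$. If $q\notin\Pi'$, then $q^{v_q}$ is the largest power of $q$ dividing $m$. Finally, $o(\Sigma)=\gcd\{p-1:p\notin\Pi\}$.
\end{proof}

For a constant sequence $(p,p,\dots)$ with $p$ odd, the $K$-groups are $(\Z/(p-1))^{(\infty)}$ and $[1]=0$. For $p=2$ they are $(\Z/2)^{(\infty)}$ and $[1]\neq0$. So the crossed product of the $p$-adic solenoid determines $p$.

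\section{Exel-Larsen systems from higher-rank graphs}\label{sec:graphs}

Fix $k\geq2$ and integers $N_1,\dots,N_k\geq2$, and write $N^n=\prod_iN_i^{n_i}$ for $n\in\Z^k$. Let $E$ be a product system of Hilbert spaces over $\N^k$ with $\dim E_n=N^n$, and let $\OO(E)$ be its Cuntz-Pimsner algebra. If $\Lambda$ is a $k$-graph with one vertex and $N_i$ edges of the $i$th colour, then $C^*(\Lambda)$ has this form with $E_n=\ell^2(\Lambda^n)$, and so do its twisted versions (see \cite{fgs}).

\begin{thm}\label{kgraph}
Let $m=\gcd(N_1-1,\dots,N_k-1)$. For every $E$ as above,
\[
K_0(\OO(E))\cong K_1(\OO(E))\cong(\Z/m)^{2^{k-2}},
\]
and $[1]$ has order $m$. In particular, for a $k$-graph $\Lambda$ with one vertex, $K_*(C^*(\Lambda))$ does not depend on the factorisation rules. If $C^*(\Lambda)$ is simple, then $C^*(\Lambda)\cong\OO_{N_1}\otimes\dots\otimes\OO_{N_k}$.
\end{thm}

\begin{proof}
The fixed-point algebra for the gauge action $\gamma$ is the direct limit of the matrix algebras $\KK(E_n)$, so it is UHF of type $(N_1\cdots N_k)^\infty$. Let $C=\OO(E)\rtimes_\gamma\T^k$, and let $\{p_n:n\in\Z^k\}$ be the minimal projections of $C^*(\T^k)\subset C$. They sum strictly to $1$, and $p_0Cp_0\cong\OO(E)^\gamma$. For $l\in\N^k$, an orthonormal basis for $E_l$ gives a Cuntz family $\{s_j\}$ of degree $l$. With a suitable indexing of the $p_n$ we then have $p_{n+l}=\sum_js_jp_ns_j^*$, which is a sum of $N^l$ orthogonal projections equivalent to $p_n$.

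Hence $p_0$ is full, $K_1(C)=0$, and $C$ has a unique trace $\tau$ with $\tau(p_0)=1$. The map $\tau_*$ is an isomorphism of $K_0(C)$ onto $R=\Z[1/(N_1\cdots N_k)]$. The dual action of $\Z^k$ translates the $p_n$, so its generators scale $\tau$ by the numbers $N_i^{\pm1}$.

Proposition~\ref{scale} now applies with $P=K_0(C)$, $P'=0$ and $x=[p_0]$. Since $m$ is coprime to each $N_i$, we have $R/mR=\Z/m$. Multiplication by $N_i$ is bijective on the $E_2$-term, so tensoring with $R$ does not change $K_*(C\rtimes\Z^k)$. Takai duality identifies $C\rtimes\Z^k$ with $\OO(E)\otimes\KK$ and $[p_0]$ with $[1]$, and the formulas follow.

If $C^*(\Lambda)$ is simple, then $\Lambda$ is aperiodic \cite[Theorem~3.1]{robs}, and so $C^*(\Lambda)$ is purely infinite \cite[Proposition~8.8]{sims}. It is nuclear and satisfies the universal coefficient theorem \cite[Theorem~5.5]{kp}. The algebra $\bigotimes_i\OO_{N_i}$ comes from the product graph, and any two elements of order $m$ in $(\Z/m)^{2^{k-2}}$ are related by an automorphism. So the Kirchberg-Phillips theorem gives the isomorphism.
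\end{proof}

For such a graph $\Lambda$, the core $C^*(\Lambda)^\gamma$ carries an Exel-Larsen system over $\N^k$, with
\[
\alpha_n(a)=\sum_{\lambda\in\Lambda^n}s_\lambda as_\lambda^*\quad\text{and}\quad L_n(a)=N^{-n}\sum_{\lambda\in\Lambda^n}s_\lambda^*as_\lambda.
\]
For $k=2$, Brownlowe and Raeburn realised its crossed product as the algebra of a larger $2$-graph \cite[Theorem~5.2]{br}. Their argument works in any rank, and Theorem~\ref{kgraph} then identifies the algebra.

\begin{cor}
The crossed product $C^*(\Lambda)^\gamma\rtimes_{\alpha,L}\N^k$ is simple if and only if $C^*(\Lambda)$ is simple, and in that case it is isomorphic to $\OO_{N_1^2}\otimes\dots\otimes\OO_{N_k^2}$.
\end{cor}

\begin{proof}
Let $\Lambda'$ be the $k$-graph of pairs $(\mu,\nu)$ of paths with the same degree, composed coordinatewise. It has one vertex and $N_i^2$ edges of the $i$th colour. For $\mu,\nu\in\Lambda^n$, let $m_{\mu\nu}$ be the element $N^{n/2}s_\mu s_\nu^*$ of the $n$th bimodule. The identity
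\[
s_\mu s_\nu^*\alpha_n(s_{\mu'}s_{\nu'}^*)=s_{\mu\mu'}s_{\nu\nu'}^*
\]
shows that the $m_{\mu\nu}$ generate this module and that $m_{\mu\nu}m_{\mu'\nu'}=m_{\mu\mu',\nu\nu'}$. The formula for $L_n$ shows that they are orthonormal. So their images form a Cuntz-Krieger $\Lambda'$-family. The resulting homomorphism is injective by the gauge-invariant uniqueness theorem \cite[Theorem~3.4]{kp}. It is surjective because $s_\mu s_\nu^*$ acts on the $n$th bimodule as $\sum_{\lambda\in\Lambda^n}\Theta_{m_{\mu\lambda},m_{\nu\lambda}}$.

By \cite[Theorem~3.1]{robs}, the algebra of a graph with one vertex is simple if and only if the shifts $\{\sigma^n:n\in\N^k\}$ are distinct maps on its infinite-path space. The infinite-path space of $\Lambda'$ is $\Lambda^\infty\times\Lambda^\infty$ with the diagonal shifts, so $C^*(\Lambda')$ is simple exactly when $C^*(\Lambda)$ is. Now apply Theorem~\ref{kgraph} to $\Lambda'$.
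\end{proof}

\end{document}
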